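\documentclass[aps,pra,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand\ba{\mathbf{a}}
\newcommand\be{\mathbf{e}}
\newcommand\bn{\mathbf{n}}
\newcommand\bp{\mathbf{p}}
\newcommand\bq{\mathbf{q}}
\newcommand\br{\mathbf{r}}
\newcommand\bv{\mathbf{v}}
\newcommand\by{\mathbf{y}}
\newcommand\bR{\mathbf{R}}
\newcommand\bV{\mathbf{V}}
\newcommand\bW{\mathbf{W}}
\newcommand\dpar{\partial_\parallel}
\newcommand\dper{\partial_\perp}
\newcommand\eps{\varepsilon}
\newcommand\PQ{P_{\mathrm{Q}}}
\newcommand\Pal{P_{\mathrm{al}}}
\newcommand\Prec{P_{\mathrm{rec}}}

\begin{document}

\title{Optimal event-by-event model of a Stern-Gerlach experiment with neutrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Raedt, Jin and Michielsen found by simulation that Newton's equations, supplemented by one random alignment of the spin, yield qualitatively the same Stern-Gerlach patterns as the Pauli equation. We determine how accurate models of this kind can be. We add a random recoil to the alignment and prove that, for a fixed magnet and velocity spread and a beam of width $s$, the velocity distribution differs from the quantum-theoretical one by at most $C/s^2$ in total variation. The constant is independent of the polarization and of the uniform magnetic field, which may be zero. Without the recoil, the worst-case error is of order $1/s$, or $(\ln s)/s^2$ for unpolarized beams. We then prove that every model in which the outcome depends only on the particle's own position, velocity and spin, and on random numbers, has a worst-case error of at least $c/s^2$. Exact agreement is therefore impossible, and one event per particle attains the best possible order.
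\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

The splitting of a beam of silver atoms, reported by Gerlach and Stern in 1922~\cite{GERL22}, is the standard example of an observation that Newtonian mechanics does not reproduce. In a Stern--Gerlach (SG) experiment, neutral magnetic particles cross an inhomogeneous magnetic field and their deflections are recorded one at a time. In a strong field, randomly oriented classical moments would form a stripe. The experiment shows two spots, with atoms as well as with neutrons~\cite{HAME75}.

De Raedt, Jin and Michielsen~\cite{RAED22} showed that a small change of the Newtonian model restores the two spots. Their model belongs to the event-by-event approach~\cite{RAED26}. A particle that enters the magnet aligns its classical spin parallel or antiparallel to the local field, with probabilities given by Malus' law, and obeys Newton's equations from then on. Simulations for uniform fields between $10^{-5}\,\mathrm{T}$ and $1\,\mathrm{T}$ gave patterns that resemble those of the time-dependent Pauli equation (TDPE). That comparison is qualitative. It does not tell how large the error is or whether another rule does better.

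Trajectories with a definite spin projection on the local field were used earlier by Cruz-Barrios and G\'omez-Camacho~\cite{CRUZ00}. Potel et al.~\cite{POTE05} found numerically that such trajectories miss a dependence on the polarization along the beam. Rigorous second-order approximations are known for expectation values of smooth observables. That of Stiepan and Teufel~\cite{STIE13} concerns one isolated band, which excludes a zero of the field. That of Gat, Lein and Teufel~\cite{GAT14} treats weak SG fields and represents the spin by a function that is negative on part of the sphere for pure states. Surface hopping algorithms describe the passage of a narrow packet near a zero~\cite{LASS05,LASS07,FERM08}, in a limit that corresponds to a very long magnet. Pilot-wave trajectories~\cite{DEWD86} are exact but require the solution of the TDPE as input.

The first aim of this paper is to construct an event-by-event model that is accurate to second order in the inverse beam width, for all outcomes and all uniform fields at once. This includes beams that cover the zero of the field. The difficulty is that the second-order quantum correction contains a third derivative with respect to the velocity, which a small random kick cannot imitate. We show that after summation over the direction of the local field, this correction equals the effect of an explicit two-valued recoil.

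The second aim is to prove that no event-by-event model has a higher order of accuracy. It is known that third derivatives are incompatible with a positive diffusion process~\cite{PAWU67,LIMK26} and that negativity obstructs classical models~\cite{SPEK08}. Here we obtain a quantitative lower bound, for measurable distributions of ordinary beams, that matches our upper bound.

Section~\ref{EXPI} defines the experiment and states the results. Sections~\ref{NEWT} and~\ref{QTM} give the properties of the Newtonian and quantum-theoretical models that we need. Section~\ref{EVENT} introduces the recoil and derives the bounds. Section~\ref{CONC} discusses their scope. The estimates of the remainders are in the appendices. All results are analytical.

\section{Neutron Experiment}\label{EXPI}

\subsection{Magnetic Field and Model Parameters}

We use the idealization of the experiment of Hamelin et al.~\cite{HAME75} adopted in Ref.~\onlinecite{RAED22}. Neutrons of mass $m$, gyromagnetic ratio $\gamma<0$ and spin $\mathbf{S}$ travel along the $y$-axis and spend a time $t^\ast$ in the field
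\begin{equation}
\mathbf{B}=(B_0+zB_1)\be_z-xB_1\be_x\;.
\label{FIELD}
\end{equation}
We measure length in units of $\ell=(2\hbar/m|\gamma|B_1)^{1/3}$ and time in units of $m\ell^2/\hbar$, and define
\begin{equation}
\br=\frac{1}{\ell}\left(z+\frac{B_0}{B_1},\,x\right),\quad
\bp=\frac{d\br}{dt},\quad
\bn=2(S^z,-S^x,-S^y),\quad
T=\frac{\hbar t^\ast}{m\ell^2}\;.
\end{equation}
Planar vectors are given a vanishing third component when needed. The field is proportional to $\br$, so changing $B_0$ is the same as displacing the beam. For $B_1=300\,\mathrm{T/m}$, we have $\ell\approx1.3\,\mu\mathrm{m}$, and $B_0=1\,\mathrm{T}$ corresponds to a displacement of about $2500$. The magnet of length $0.8\,\mathrm{m}$ has $T\approx73$. The shortened magnet for which Ref.~\onlinecite{RAED22} solves the TDPE has $T\approx7.3$.

At the entrance of the magnet, position and velocity have the density
\begin{equation}
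w(\br,\bp)=g_s(\br-\br_0)\,g_\sigma(\bp-\bp_0)\;,\qquad
g_s(\br)=\frac{e^{-r^2/2s^2}}{2\pi s^2}\;,\qquad s\sigma\ge\frac12\;.
\label{BEAM}
\end{equation}
The center $\br_0$ is set by $B_0$ and the lateral offset of the beam, and $\bp_0$ is the tilt. A width of $0.5\,\mathrm{mm}$ means $s\approx380$. In quantum theory, $w$ is the Wigner function of a Gaussian state, which is pure if $s\sigma=1/2$, and the spin state has Bloch vector $\bn$. In an unpolarized beam, $\bn$ is uniformly distributed on the unit sphere.

\subsection{Measure of Agreement}\label{MEAS}

As in Ref.~\onlinecite{RAED22}, the outcome is the transverse velocity $\bv$ at the exit. We denote its quantum-theoretical distribution by $\PQ$.

By an event-by-event model we mean any rule that assigns a probability distribution $K(d\bv|\br,\bp,\bn)$ to each incoming particle. The rule may involve any number of events and internal variables. It may depend on $B_0$, $T$, $s$ and $\sigma$, but not on the offset or tilt of the beam. Averaging over the beam gives a distribution $P$. The worst-case error is
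\begin{equation}
\Delta(s)=\sup\Vert\PQ-P\Vert\;,
\end{equation}
where the supremum is over all $B_0\ge0$, all offsets, all $|\bp_0|\le1$ and all $|\bn|=1$. The norm is the total variation norm, which is the $L^1$ norm for densities. It bounds the error in the probability of every set of outcomes. We write $\Delta^{\mathrm{u}}(s)$ for the same supremum over unpolarized beams. By convexity, $\Delta^{\mathrm{u}}\le\Delta$.

Throughout, $T>0$ and $\sigma>0$ are arbitrary but fixed. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on them. Our main result is that for all $s\ge1/(2\sigma)$,
\begin{align}
\Delta(s)&\le C/s^2&&\text{for the recoil model of Section~\ref{RULE}},\label{UPPER}\\
\Delta^{\mathrm{u}}(s)&\ge c/s^2&&\text{for every event-by-event model}.\label{LOWER}
\end{align}
For the model of Ref.~\onlinecite{RAED22} and all sufficiently large $s$, we prove that
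\begin{equation}
\frac{c}{s}\le\Delta(s)\le\frac{C}{s}\;,\qquad
\frac{c\ln s}{s^2}\le\Delta^{\mathrm{u}}(s)\le\frac{C\ln s}{s^2}\;.
\label{OLD}
\end{equation}

\section{Newtonian Mechanics}\label{NEWT}

In our units, the equations of motion are
\begin{equation}
\dot\br=\bp\;,\qquad\dot\bp=-(n_1,n_2)\;,\qquad\dot\bn=2\br\times\bn\;.
\label{EOM}
\end{equation}
Let $(r,\theta)$ be the polar coordinates of $\br$. We use the local frame $\be_\parallel=\br/r$, $\be_\perp=\be_3\times\be_\parallel$ and label components accordingly. The symbols $\dpar,\dper$ denote the components of the velocity gradient $\partial_\bp$, and $\nabla_\parallel,\nabla_\perp$ those of the position gradient $\nabla$. A moving particle sees the field turn at the rate $\omega=p_\perp/r$.

If the spin is locked to $\eps\be_\parallel$ with $\eps=\pm1$, then $\ddot\br=-\eps\be_\parallel$. We call this the locked motion. It is defined for almost all initial conditions, and we denote its final velocity by $\bV_\eps(\br,\bp)$. For an integrable function $h(\br,\bp)$ of either sign, let $\mathcal{T}_\eps h$ be its image under $\bV_\eps$. Clearly $\Vert\mathcal{T}_\eps h\Vert\le\Vert h\Vert$.

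We write $|G|_{\mathcal S}$ for a Schwartz norm of $G$ of sufficiently high, fixed order. Fix a starting point with $r\ge1$ and a density $G(\bp)$ of initial velocities. Let $G^{\mathrm N}$ be the distribution of final velocities given by Equation~(\ref{EOM}) with $\bn(0)=\eps\be_\parallel$, and $G^{\mathrm L}$ that given by the locked motion. Appendix~\ref{APPN} shows that
\begin{equation}
\Vert G^{\mathrm N}-G^{\mathrm L}\Vert\le C|G|_{\mathcal S}\,r^{-5/2}\;,\qquad
\Vert G^{\mathrm L}-G(\,\cdot+\eps T\be_\parallel)\Vert\le C|G|_{\mathcal S}\,r^{-1/2}\;.
\label{LOCK}
\end{equation}

All the models will be compared through expressions of the form
\begin{equation}
P[X]=\frac12\sum_{\eps=\pm1}\mathcal{T}_\eps\left(\mathbf{1}_{r\ge1}\,X_\eps w\right)\;,
\label{FORM}
\end{equation}
where $X_\eps$ is a differential operator in $\bp$. We often use the following averages over the beam, restricted to $r\ge1$. They hold for $s\ge2$, uniformly in $\br_0$, because $g_s\le1/(2\pi s^2)$:
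\begin{equation}
\langle r^{-k}\rangle\le Cs^{-k}\quad(k=1,\tfrac32)\;,\qquad
\langle r^{-2}\rangle\le\frac{C\ln s}{s^2}\;,\qquad
\langle r^{-5/2}\rangle\le\frac{C}{s^2}\;.
\label{AVER}
\end{equation}
The region $r<1$ has probability at most $1/(2s^2)$.

\section{Quantum-Theoretical Model}\label{QTM}

The Hamiltonian is $H=p^2/2+r_1\sigma_1+r_2\sigma_2$, where $\sigma_j$ are the Pauli matrices. We write the Wigner matrix as $(W_0+\bW\cdot\bm\sigma)/2$; see, e.g., Ref.~\onlinecite{HURS14}. Because the field is linear, the Moyal series terminates and the TDPE is equivalent to
\begin{equation}
DW_0=\partial_\bp\cdot\bW\;,\qquad
D\bW=2\br\times\bW+\partial_\bp W_0\;,\qquad
D=\partial_t+\bp\cdot\nabla\;.
\label{WIGN}
\end{equation}
Initially $(W_0,\bW)=(w,\bn w)$, and $\PQ(\bv)=\int W_0(\br,\bv,T)\,d\br$. This defines $\PQ$ for every real Schwartz function $w$ and every $|\bn|\le1$. An unpolarized beam corresponds to $\bn=0$.

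With $f_\eps=1+\eps n_\parallel$, define
\begin{align}
X^{\mathrm Q}_\eps&=f_\eps-\frac{n_3}{2r}(\dper+\eps\omega)+\frac{Q_\eps}{8r^2}\;,
\label{XQ}\\
Q_\eps&=\dper^2+2\eps n_\perp\dpar\dper+f_\eps\left(\dper^2+\eps T\dpar\dper^2\right)\;.
\label{QOP}
\end{align}
In Appendix~\ref{APPQ} we prove that
\begin{equation}
\Vert\PQ-P[X^{\mathrm Q}]\Vert\le C/s^2\;,
\label{QEXP}
\end{equation}
uniformly in $\br_0$, $|\bp_0|\le1$ and $|\bn|\le1$.

The first term of Equation~(\ref{XQ}) is Malus' law. The second contains a sideways displacement of the velocity and a small change of the two probabilities. The last contains the third derivative mentioned in Section~\ref{INTRO}.

\section{Event-by-Event Model}\label{EVENT}

\subsection{Alignment with Recoil}\label{RULE}

When a particle enters the magnet, we carry out the following steps once.
\begin{enumerate}
\item Let $\ba$ be the unit vector along $2\br-\omega\be_3$. Choose $\eps=\pm1$ with probability $\pi_\eps=(1+\eps\,\bn\cdot\ba)/2$.
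\item Choose $\eta=\pm1$ by a fair coin and add to $\bp$ the recoil
\begin{equation}
\bq=\frac{1}{2r}\left(\eta\,\be_\parallel+\frac{n_3+\eps\eta\,n_\perp}{1+\eps n_\parallel}\,\be_\perp\right)\;.
\label{KICK}
\end{equation}
\item Replace $\bn$ by $\eps\be_\parallel$.
\end{enumerate}
Afterwards the particle obeys Equation~(\ref{EOM}). The denominators vanish only on a set of probability zero. The rule uses the particle's own variables and the local field and gradient. It does not refer to a wave function, to the beam, or to the length of the magnet. Taking $\ba=\be_\parallel$ and omitting step 2 gives the model of Ref.~\onlinecite{RAED22}. We denote the distributions with and without recoil by $\Prec$ and $\Pal$.

Several ingredients have precedents. The vector $\ba$ is the precession axis in the frame that turns with the field, the first step of Berry's adiabatic iteration~\cite{BERR87}. To leading order, the mean recoil returns to the orbit the angular momentum $n_3/2$ that the alignment removes from the spin. Velocity adjustments and angular momentum balance are familiar from surface hopping~\cite{TULL90,WU24}. The ratio $n_3/f_\eps$ is the real part of a weak value~\cite{AHAR88}. The terms in $\eta$ are chosen to produce the cancellation that we derive next.

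\subsection{Comparison with Quantum Theory}

Since $n_\perp^2+n_3^2=f_\eps(1-\eps n_\parallel)$, the averages over the coin are
\begin{equation}
f_\eps\langle\bq\rangle_\eta=\frac{n_3}{2r}\be_\perp\;,\qquad
f_\eps\langle(\bq\cdot\partial_\bp)^2\rangle_\eta=\frac{E_\eps}{4r^2}\;,\qquad
E_\eps=f_\eps\dpar^2+2\eps n_\perp\dpar\dper+(1-\eps n_\parallel)\dper^2\;.
\label{MOME}
\end{equation}
Let $X^{\mathrm{rec}}_\eps$ be Equation~(\ref{XQ}) with $E_\eps$ in place of $Q_\eps$. A Taylor expansion in $\bq$, justified in Appendix~\ref{APPE}, gives
\begin{equation}
\Vert\Prec-P[X^{\mathrm{rec}}]\Vert\le C/s^2\;.
\label{EEXP}
\end{equation}

The two second-order operators differ by
\begin{equation}
Q_\eps-E_\eps=f_\eps\left(\dper^2-\dpar^2+\eps T\dpar\dper^2\right)+\eps n_\parallel\dper^2\;.
\label{DIFF}
\end{equation}
However, this difference is a total derivative with respect to the direction of the field. For every smooth function $G(\bp)$,
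\begin{equation}
[(Q_\eps-E_\eps)G](\bv+\eps T\be_\parallel)=\frac{d}{d\theta}\Big\{[L_\eps G](\bv+\eps T\be_\parallel)\Big\}\;,\qquad
L_\eps=f_\eps\dpar\dper+\frac{n_\parallel\dper-n_\perp\dpar}{T}\;.
\label{KEY}
\end{equation}
To verify this, note that $d/d\theta$ maps $\dpar\to\dper$, $\dper\to-\dpar$ and $f_\eps\to\eps n_\perp$, and acts on the argument as $\eps T\dper$. The first term of $L_\eps$ therefore yields the first term of Equation~(\ref{DIFF}) plus $\eps n_\perp\dpar\dper$. The operator $n_\parallel\dper-n_\perp\dpar$ does not depend on $\theta$, so the second term yields $\eps n_\parallel\dper^2-\eps n_\perp\dpar\dper$. The sum is Equation~(\ref{DIFF}).

In $P[X^{\mathrm Q}]-P[X^{\mathrm{rec}}]$ we now replace the locked motion by a translation. By Equations~(\ref{LOCK}) and~(\ref{AVER}), this costs at most $C\langle r^{-5/2}\rangle\le C/s^2$. Using Equation~(\ref{KEY}) and integrating by parts in $\theta$, we are left with
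\begin{equation}
-\frac1{16}\sum_\eps\int_1^\infty\frac{dr}{r}\int_0^{2\pi}d\theta\;
\frac{\partial g_s(\br-\br_0)}{\partial\theta}\,[L_\eps g_\sigma](\bv-\bp_0+\eps T\be_\parallel)\;.
\end{equation}
The norm of this function is at most
\begin{equation}
C\int\frac{|\nabla g_s(\br-\br_0)|}{r}\,d\br
=\frac{C}{s^2}\int\frac{|\nabla g_1(\br-\br_0/s)|}{r}\,d\br\le\frac{C}{s^2}\;,
\label{SMALL}
\end{equation}
uniformly in $\br_0$. Together with Equations~(\ref{QEXP}) and~(\ref{EEXP}), this proves Equation~(\ref{UPPER}) for $s\ge2$. For smaller $s$ it follows from $\Delta\le2$.

\subsection{Alignment without Recoil}

Equation~(\ref{LOCK}) gives $\Pal=P[f]+O(s^{-2})$. Hence
\begin{equation}
\PQ-\Pal=P\left[-\frac{n_3}{2r}(\dper+\eps\omega)+\frac{E_\eps}{8r^2}\right]+O(s^{-2})\;,
\label{ALER}
\end{equation}
and the upper bounds in Equation~(\ref{OLD}) follow from Equation~(\ref{AVER}). For the lower bounds, we again replace the locked motion by a translation and consider two beams with $\bp_0=0$.

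First, take $\bn=\be_3$, a polarization along the beam axis, and $\br_0=s\be_1$. As $s\to\infty$, we have in norm
\begin{equation}
s(\PQ-\Pal)\to-\frac14\sum_\eps\int\frac{g_1(\br-\be_1)}{r}\,\dper g_\sigma(\bv+\eps T\be_\parallel)\,d\br\;.
\end{equation}
The first moment of the limit is $\frac12\int g_1(\br-\be_1)\,r^{-1}\be_\perp\,d\br=\frac12(1-e^{-1/2})\be_2$, by Gauss' law in the plane. The limit is thus nonzero, and $\Delta\ge c/s$.

Second, take an unpolarized beam with $\br_0=0$, which is the case $B_0=0$ of Ref.~\onlinecite{RAED22}. The average of $E_\eps$ over $\bn$ is the Laplacian, and $\langle r^{-2}\rangle=s^{-2}(\ln s+O(1))$. Therefore
\begin{equation}
\PQ-\Pal=\frac{\ln s}{8s^2}\,\partial_\bv^2P_{\mathrm{ring}}+O(s^{-2})\;,\qquad
P_{\mathrm{ring}}(\bv)=\int_0^{2\pi}g_\sigma(\bv+T\be_\parallel)\,\frac{d\theta}{2\pi}\;.
\end{equation}
A probability density on the plane cannot be harmonic, so this completes the proof of Equation~(\ref{OLD}). Without the recoil, the circular pattern is too sharp.

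\subsection{Large Static Field}

The recoil also improves the description of narrow packets. Fix $s$ and let $R=|\br_0|\to\infty$, allowing $C$ to depend on $s$. Equations~(\ref{LOCAL}), (\ref{JONE}) and~(\ref{EREM}) give
\begin{equation}
\Vert\PQ-\Prec\Vert\le\frac{e^{-2s^2T^2}}{\sqrt{2\pi}\,\sigma R}+\frac{C}{R^2}\;.
\end{equation}
Freezing the frame at $\br_0$ as in Appendix~\ref{SLOW}, we also find that $\Prec-\Pal$ equals $-(n_3/4R)\sum_\eps\dper g_\sigma(\bv-\bp_0+\eps T\be_\parallel)$ up to $O(R^{-2})$. The two terms have the same sign at each $\bv$, and $\Vert\dper g_\sigma\Vert=\sqrt{2/\pi}/\sigma$. Thus
\begin{equation}
\Vert\PQ-\Pal\Vert\ge\frac{|n_3|-e^{-2s^2T^2}}{\sqrt{2\pi}\,\sigma R}-\frac{C}{R^2}\;.
\end{equation}
For the initial wave function of Ref.~\onlinecite{RAED22}, $\sigma=0.1\,T/\sqrt2$ and $s=1/(2\sigma)$, so the exponential equals $e^{-100}$. Apart from this term, the recoil reduces the error from order $1/B_0$ to order $1/B_0^2$ whenever $n_3\ne0$.

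\subsection{Limit on the Accuracy of Any Model}\label{LIMIT}

We now prove Equation~(\ref{LOWER}). The idea is to combine data from different unpolarized beams into a number that is nonnegative in every event-by-event model but negative in quantum theory.

Let $\psi$ be a smooth probability density with compact support in the unit disk. Averaging Equation~(\ref{BEAM}) over $\br_0/s$ and $\bp_0$, each with weight $\psi$, gives
\begin{equation}
\overline w(\br,\bp)=s^{-2}(\psi*g_1)(\br/s)\,(\psi*g_\sigma)(\bp)\;.
\end{equation}
For a constant $\kappa$ to be chosen, consider the nonnegative function
\begin{equation}
h=\frac{1}{s^2}\left|(\bv-\bp)\times\left(\br+\frac{T\bp}{2}\right)\right|^2\left(|\bv-\bp|^2-\kappa\right)^2e^{-v^2}
=\frac1{s^2}\sum_j\mu_j(\br,\bp)\,\phi_j(\bv)\;.
\label{TEST}
\end{equation}
The sum is finite. The $\mu_j$ are monomials of degree at most two in $\br$, and the $\phi_j$ are bounded and independent of $s$.

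For $s\ge1$, each function $w_j=s^{-2}\mu_j\overline w$ is a signed superposition of beams with $|\br_0|\le s$ and $|\bp_0|\le1$, of total absolute weight at most $C$. Indeed, $\bp\,g_\sigma(\bp-\bp_0)=(\bp_0+\sigma^2\partial_{\bp_0})g_\sigma(\bp-\bp_0)$, and integration by parts moves the derivative onto $\psi$. The same applies to factors $\br/s$, and the step can be repeated.

Let $P^{(j)}$ be the corresponding superposition of output distributions, and put $I=\sum_j\int\phi_j\,dP^{(j)}$. In an event-by-event model, with $K$ averaged over $\bn$,
\begin{equation}
I=\int h(\br,\bp,\bv)\,K(d\bv|\br,\bp)\,\overline w(\br,\bp)\,d\br\,d\bp\ge0\;.
\label{INEQ}
\end{equation}
The quantum-theoretical value $I_{\mathrm Q}$ satisfies $|I-I_{\mathrm Q}|\le C\Delta^{\mathrm u}(s)$. Appendix~\ref{APPL} shows that
\begin{equation}
\lim_{s\to\infty}s^2I_{\mathrm Q}=T^2(T^2-\kappa)N(T)+\frac14(T^2-\kappa)^2\left[2N(T)+TN'(T)\right]\;,
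\label{IQ}
\end{equation}
where
\begin{equation}
N(T)=\frac12\sum_\eps\int\overline w\,e^{-|\bp-\eps T\be_\parallel|^2}\,d\br\,d\bp>0
\end{equation}
depends on neither $s$ nor $\kappa$. For $\kappa$ slightly larger than $T^2$, the limit is negative. This proves Equation~(\ref{LOWER}) for all $s\ge s_0$, with $s_0$ independent of the model.

For $1/(2\sigma)\le s<s_0$, a beam of width $s_0$ is a mixture of displaced beams of width $s$. For the same rule $K$, convexity then gives $\Delta^{\mathrm u}(s)\ge\Delta^{\mathrm u}(s_0)\ge c/s_0^2$. After reducing $c$, Equation~(\ref{LOWER}) holds for all $s$. The whole argument can be carried out at any one value of $B_0$, by varying the offset.

There are two further consequences. First, no model is exact on an open set of offsets and tilts, however small. The probability of a set of outcomes is real analytic in $(\br_0,\bp_0)$ in both descriptions: it is a Gaussian convolution of a bounded function in one, and a Gaussian average of coherent-state expectations of a bounded operator in the other. Agreement on an open set would imply agreement everywhere.

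Second, memory in the apparatus, as used in other event-by-event simulations~\cite{RAED26}, does not help if the offset and tilt are drawn independently for each neutron. The state of the memory is then independent of the current draw. Averaging over it gives, for each neutron in the sequence, a rule $K$ to which Equation~(\ref{LOWER}) applies.

\section{Conclusions}\label{CONC}

Table~\ref{TAB} lists the worst-case errors. One event, consisting of an alignment and a recoil, brings the Newtonian model as close to the TDPE as any event-by-event model can come, up to a factor that does not depend on the beam width. The same rule serves for strong fields, where the beam forms two spots, for $B_0=0$, where it forms a ring, and for all fields in between.

\begin{table}[!htp]
\caption{Order of the total variation error for large beam width $s$, maximized over the uniform field, the offset and the tilt, at fixed $T$ and $\sigma$.}
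\begin{ruledtabular}
\begin{tabular}{lcc}
&Any polarization&Unpolarized\\
\hline
Alignment only~\cite{RAED22}&$1/s$&$(\ln s)/s^2$\\
Alignment with recoil&$1/s^2$&$1/s^2$\\
Lower bound for all models&$1/s^2$&$1/s^2$\\
\end{tabular}
\end{ruledtabular}
\label{TAB}
\end{table}

Optimality refers to the order in $s$. We have not evaluated $c$ and $C$, so we do not claim a numerical error bar for the experiment of Ref.~\onlinecite{HAME75}. The expansions are intended for the case in which the beam width, or its distance from the zero of the field, exceeds the transverse displacement inside the magnet. The deflection is about $35\,\mu\mathrm{m}$ for $T\approx7.3$ and $3.5\,\mathrm{mm}$ for $T\approx73$. The particles that pass near the zero and undergo Majorana transitions~\cite{MAJO32} are included in the error $C/s^2$. A long magnet that steers a narrow beam into the zero is a different limit, the one addressed by surface hopping~\cite{LASS05,LASS07,FERM08}.

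The results also indicate how to carry out the experimental test asked for in Ref.~\onlinecite{RAED22}. In the regime studied here, the alignment model is most easily tested with neutrons polarized along the beam. Equation~(\ref{INEQ}) provides a test of all models defined in Section~\ref{MEAS} that needs only unpolarized beams, but it requires a precision of order $1/s^2$.

\appendix

\section{Newtonian Dynamics of an Aligned Spin}\label{APPN}

We prove Equation~(\ref{LOCK}). Let $R$ be the initial value of $r$. It suffices to consider large $R$. Put $\lambda=R^{1/20}$. Cutting $G$ off smoothly at $|\bp|=\lambda$ changes it by $O(R^{-3})|G|_{\mathcal S}$ in norm. For initial velocities $|\bp|\le2\lambda$, both motions satisfy $r=R+O(\lambda)$ and $\omega=O(\lambda/R)$ for $0\le t\le T$.

With $\zeta=n_\perp+in_3$, Equation~(\ref{EOM}) gives
\begin{equation}
\dot n_\parallel=\omega n_\perp\;,\qquad
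\dot\zeta=2ir\zeta-\omega n_\parallel\;,\qquad
\dot\omega=-\frac{n_\perp+2\omega p_\parallel}{r}\;.
\end{equation}
The variable $\tilde\zeta=\zeta+i\omega n_\parallel/2r$ obeys $d\tilde\zeta/dt=2ir\tilde\zeta+O(|\zeta|R^{-2}+\lambda^2R^{-3})$. As $\zeta(0)=0$, Gronwall's inequality yields $\zeta=O(\lambda R^{-2})$, and hence $n_\parallel=\eps+O(\lambda^2R^{-4})$. Since $\dot n_3=2rn_\perp$, the vector $\tilde\bp=\bp+n_3\be_\perp/2r$ satisfies
\begin{equation}
\dot\br=\tilde\bp+O(\lambda R^{-3})\;,\qquad
\frac{d\tilde\bp}{dt}=-\eps\be_\parallel+O(\lambda^2R^{-4})\;.
\end{equation}
Thus the final velocity $\bV^{\mathrm N}_\eps$ differs from $\bV_\eps$ by $O(\lambda R^{-3})$. Also, $\bV_\eps$ differs from $\bp-\eps T\be_\parallel(0)$ by $O(\lambda/R)$.

The $\bp$-derivatives of these three maps, of each positive order, are bounded uniformly in $R$. This follows by induction from the variational equations, in which the only large coefficient, $2\br\times$, generates a rotation. On unit disks, we apply the interpolation inequality
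\begin{equation}
\sup|\partial u|\le C\left[\sup|u|+(\sup|u|)^{9/10}(\sup|\partial^{10}u|)^{1/10}\right].
\end{equation}
It shows that the two differences are $O(R^{-5/2})$ and $O(R^{-1/2})$, respectively, together with their first derivatives.

Finally, let $\bV^{(\alpha)}=\bV^{(0)}+\alpha\,\delta\bV$, $0\le\alpha\le1$, interpolate between either pair of maps. Its Jacobian matrix $J$ is close to the identity and has bounded derivatives. For smooth $\phi$ with $|\phi|\le1$,
\begin{equation}
\frac{d}{d\alpha}\int\phi(\bV^{(\alpha)})\,G\,d\bp
=-\int\phi(\bV^{(\alpha)})\;\partial_\bp\cdot\left(G\,J^{-1}\delta\bV\right)d\bp\;.
\end{equation}
Integrating over $\alpha$ and taking the supremum over $\phi$ gives Equation~(\ref{LOCK}).

\section{Quantum-Theoretical Model}\label{APPQ}

We first treat a localized initial function $w(\br,\bp)=u(\by,\bp)$, where $\by=\br-\bR$ and $u$ is a real Schwartz function. The method is an explicit form of adiabatic decoupling~\cite{LITT91,STIE13}. We then add up localized pieces.

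\subsection{Bounds Independent of the Static Field}

Equation~(\ref{WIGN}) conserves $\int(W_0^2+|\bW|^2)\,d\by\,d\bp$. The commutator of its generator with a component of $\by$, $\bp$, $\nabla$ or $\partial_\bp$ is, up to sign, another such component or a constant matrix, and does not contain $\bR$. Apply products of at most $k$ of these operators to the solution and use Gronwall's inequality for the sum of the $L^2$ norms. It follows that every Schwartz norm of the solution in $(\by,\bp)$ is bounded by a Schwartz norm of $u$, uniformly in $\bR$ and $0\le t\le T$. In particular, $\Vert\PQ\Vert\le C|u|_{\mathcal S}$.

Let $R=|\bR|\ge4$. We call a function $O(R^{-k})$ if each of its Schwartz norms is at most $CR^{-k}$ times some Schwartz norm of $u$, uniformly for $0\le t\le T$. We multiply the solution by a smooth cutoff that equals one for $|\by|\le R/4$ and zero for $|\by|\ge R/2$. This changes the solution and its equations by $O(R^{-k})$ for every $k$. In the local frame, the equations read
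\begin{equation}
\begin{aligned}
DW_0&=\dpar W_\parallel+\dper W_\perp\;,&\qquad DW_\parallel&=\dpar W_0+\omega W_\perp\;,\\
DW_\perp&=-2rW_3+\dper W_0-\omega W_\parallel\;,&DW_3&=2rW_\perp\;.
\end{aligned}
\label{FRAME}
\end{equation}
We also have $[D,\dper]=-\nabla_\perp-\omega\dpar$, $[D,\dpar]=-\nabla_\parallel+\omega\dper$, $[D,\nabla_\perp]=-\omega\nabla_\parallel$ and $Dr=p_\parallel$.

\subsection{Slow Components}\label{SLOW}

We write $U\simeq U'$ if $U-U'=U_1+DU_2$ with $U_1,U_2=O(R^{-3})$. If $\Lambda$ is a product of frame components of $\bp$, $\nabla$ and $\partial_\bp$, then
\begin{equation}
r^{-2}\Lambda W_\perp\simeq0\;,\qquad r^{-2}\Lambda W_3\simeq0\;.
\label{DROP}
\end{equation}
To see this, substitute $W_\perp=DW_3/2r$ or $W_3=(\dper W_0-\omega W_\parallel-DW_\perp)/2r$ and commute $D$ to the left. Equations~(\ref{FRAME}) and~(\ref{DROP}) give
\begin{equation}
\begin{aligned}
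D\frac{\dper W_3}{2r}&\simeq\dper W_\perp-\frac{\nabla_\perp W_3}{2r}\;,&
D\frac{\nabla_\perp W_\perp}{4r^2}&\simeq-\frac{\nabla_\perp W_3}{2r}+\frac{\nabla_\perp\dper W_0}{4r^2}\;,\\
D\frac{\dper^2W_0}{8r^2}&\simeq\frac{\dpar\dper^2W_\parallel}{8r^2}-\frac{\nabla_\perp\dper W_0}{4r^2}\;,\qquad&
D\frac{\omega W_3}{2r}&\simeq\omega W_\perp\;,\\
D\frac{\dpar\dper W_\perp}{4r^2}&\simeq-\frac{\dpar\dper W_3}{2r}+\frac{\dpar\dper^2W_0}{4r^2}\;.
\end{aligned}
\end{equation}
Consequently, the combinations
\begin{equation}
F=W_0-\frac{\dper W_3}{2r}+\frac{\nabla_\perp W_\perp}{4r^2}+\frac{\dper^2W_0}{8r^2}\;,\qquad
A=W_\parallel-\frac{\omega W_3}{2r}+\frac{\dpar\dper W_\perp}{4r^2}
\label{FA}
\end{equation}
satisfy $DF\simeq\dpar(1+\dper^2/8r^2)A$ and $DA\simeq\dpar(1+\dper^2/8r^2)F$. The functions $F_\eps=(F+\eps A)/2$ therefore decouple:
\begin{equation}
(D-\eps\dpar)F_\eps\simeq\frac{\eps\,\dpar\dper^2F_\eps}{8r^2}\;.
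\label{TRAN}
\end{equation}
The left-hand side is the derivative along the locked motion. A term $DU_2$ is removed by subtracting $U_2$ from $F_\eps$. By Duhamel's formula, the terms hidden in $\simeq$ thus contribute $O(R^{-3})$ in $L^1$.

The initial value is
\begin{equation}
F_\eps(0)=\frac12\left[f_\eps-\frac{n_3}{2r}(\dper+\eps\omega)+\frac{\dper^2+2\eps n_\perp\dpar\dper}{8r^2}\right]w+\frac{\nabla_\perp(n_\perp w)}{8r^2}\;.
\label{INIT}
\end{equation}
At the exit we need $W_0$. With $Z=W_\perp+i(W_3-\dper W_0/2r)$, Equation~(\ref{FA}) gives
\begin{equation}
W_0=\sum_\eps\left(1+\frac{\dper^2}{8r^2}\right)F_\eps-\frac{\nabla_\perp W_\perp}{4r^2}+\frac{\dper\,\mathrm{Im}\,Z}{2r}+O(R^{-3})\;.
\label{EXIT}
\end{equation}

In terms of order $R^{-2}$ we may replace $r$ by $R$, freeze the frame at $\bR$, and replace the locked motion by motion under the constant force $-\eps\bR/R$. Each replacement costs $O(R^{-3})$ in $L^1$. For the last one, this follows from Duhamel's formula and $|\be_\parallel-\bR/R|\le2|\by|/R$. After these replacements, the terms containing $\nabla_\perp$ vanish on integration over $\by$. The motion acts on the velocity marginal as a translation, which commutes with $\dpar$ and $\dper$. By Equation~(\ref{TRAN}), the velocity marginal of $F_\eps$ itself moves by this translation, up to $O(R^{-1})$.

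Hence the source in Equation~(\ref{TRAN}) and the term $\dper^2/8r^2$ in Equation~(\ref{EXIT}) are together equivalent to adding
\begin{equation}
\frac{\dper^2+\eps T\dpar\dper^2}{8r^2}\,\frac{f_\eps w}{2}
\end{equation}
to Equation~(\ref{INIT}). The result is $X^{\mathrm Q}_\eps w/2$. Only the term containing $Z$ remains to be treated.

\subsection{Precessing Component}

From Equation~(\ref{FRAME}),
\begin{equation}
DZ=2irZ-\omega W_\parallel-\frac{i}{2r}\left(\dpar\dper W_\parallel+\dper^2\,\mathrm{Re}\,Z-\nabla_\perp W_0\right)+O(R^{-2})\;.
\end{equation}
Put $Z=e^{2iRt}Y$ and take components of $\by$ and $\partial_\bp$ in the frozen frame. Expanding $r=R+y_\parallel+y_\perp^2/2R+\cdots$, we obtain
\begin{equation}
(D-2iy_\parallel)Y=\frac iR\left(y_\perp^2-\frac{\dper^2}{4}\right)Y+\frac1R\left(e^{-2iRt}U-\frac i4e^{-4iRt}\dper^2\overline Y\right)+O(R^{-2})\;,
\end{equation}
where $U$ is a linear differential expression in $W_0$ and $W_\parallel$. Both $\partial_tU$ and $\partial_tY$ are $O(1)$. The propagator of $D-2iy_\parallel$ is a shear followed by multiplication with a linear phase, so it preserves the Schwartz space. One integration by parts in time shows that the two oscillating sources contribute $O(R^{-2})$.

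Expanding also $Y(0)=(n_\perp+in_3-i\dper/2r)u$ in $1/R$, we find $Y=Y_0+Y_1/R+O(R^{-2})$. Here $Y_0$ and $Y_1$ are linear in $u$ and depend on $\bn$ and the direction of $\bR$, but not on $R$. Inserting this in Equation~(\ref{EXIT}) yields
\begin{equation}
\left\Vert\PQ-P[X^{\mathrm Q}]-\mathrm{Im}\left[e^{2iRT}\left(\frac{J_1u}{R}+\frac{J_2u}{R^2}\right)\right]\right\Vert\le\frac{C|u|_{\mathcal S}}{R^3}\;.
\label{LOCAL}
\end{equation}
The linear maps $J_1,J_2$ do not depend on $R$ and satisfy $\Vert J_ku\Vert\le C|u|_{\mathcal S}$. Solving $(D-2iy_\parallel)Y_0=0$ gives, in the frozen frame,
\begin{equation}
(J_1u)(\bv)=\frac{n_\perp+in_3}{2}\,e^{iT^2v_\parallel}\int e^{2iTy_\parallel}\,\dper u(\by,\bv)\,d\by\;.
\label{JONE}
\end{equation}
In particular, $J_1=0$ for an unpolarized beam.

\subsection{Wide Beams}

Let $\chi$ be a smooth probability density with compact support in the unit disk. Any Schwartz function $w$ is the integral over $\bR$ of the localized pieces
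\begin{equation}
u_\bR(\by,\bp)=\chi(\by)\,w(\bR+\by,\bp)\;.
\end{equation}
Put $M_0(\bR)=|u_\bR|_{\mathcal S}$ and $M_1(\bR)=|\nabla_\bR u_\bR|_{\mathcal S}$. A piece with $R\le5$ contributes at most $CM_0$ to each of $\PQ$ and $P[X^{\mathrm Q}]$. For the other pieces we use Equation~(\ref{LOCAL}), with a smooth partition between $R=4$ and $R=5$.

In polar coordinates, the oscillating terms contain the integrals $\int e^{2iRT}R^{1-k}J_ku_\bR\,dR$ for $k=1,2$. We integrate by parts once. Apart from the derivative of the partition, the new integrands have norms at most $C|\bn|M_1$ and $C(M_1/R+M_0/R^2)$. Altogether,
\begin{equation}
\Vert\PQ-P[X^{\mathrm Q}]\Vert\le C\int\left[\frac{M_0}{(1+R)^3}+\frac{M_1}{(1+R)^2}+\frac{|\bn|\,M_1}{1+R}\right]d\bR\;.
\label{GLOBAL}
\end{equation}
For the beam of Equation~(\ref{BEAM}) with $s\ge1$, we have $M_j\le Cs^{-2-j}(1+|\bR-\br_0|/s)^{-3}$. The first term is $O(s^{-2})$ because $(1+R)^{-3}$ is integrable. The other two are $O(s^{-2})$ by the scaling used in Equation~(\ref{SMALL}). For $s<1$, both distributions have bounded norm. This proves Equation~(\ref{QEXP}).

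\section{Expansion of the Recoil}\label{APPE}

Fix $\br$ with $r\ge1$ and let $G(\bp)=g_\sigma(\bp-\bp_0)$. The recoil does not depend on $\bp$. After the event, the particles with label $\eps$ therefore have the velocity density $\langle(\pi_\eps G)(\bp-\bq)\rangle_\eta$. The recoil is unbounded as $f_\eps\to0$, but $n_\perp^2+n_3^2=f_\eps(2-f_\eps)$ implies
\begin{equation}
|\bq|\le\frac{1}{r\sqrt{f_\eps}}\;,\qquad|n_3|\le\sqrt{2f_\eps}\;.
\label{QBND}
\end{equation}
Since $\omega/2r=p_\perp/2r^2$, we have in every Schwartz norm
\begin{equation}
\pi_\eps G=\frac{f_\eps}{2}G-\frac{\eps n_3\omega}{4r}G+O(r^{-4})\;.
\end{equation}
Translating the second term by $\bq$ changes it by at most $C|n_3||\bq|r^{-2}\le Cr^{-3}$ in $L^1$. We expand the translated first term to second order. The remainder is at most $Cf_\eps\min(|\bq|^2,|\bq|^3)$ in $L^1$, and by Equation~(\ref{MOME}) the retained terms add up to $X^{\mathrm{rec}}_\eps G/2$.

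It remains to replace Equation~(\ref{EOM}) by the locked motion. If $|\bq|\le1$, Equation~(\ref{LOCK}) applies to the translated density and the cost is $O(r^{-5/2})$. If $|\bq|>1$, then $f_\eps<r^{-2}$ by Equation~(\ref{QBND}), and the label $\eps$ has probability $O(r^{-2})$. The total error at $\br$ is thus at most
\begin{equation}
\frac{C}{r^{5/2}}+\frac{C}{r^2}\sum_\eps\min\left(1,\frac{1}{r\sqrt{f_\eps}}\right)\le\frac{C}{r^{5/2}}\sum_\eps f_\eps^{-1/4}\;.
\label{EREM}
\end{equation}
If $\theta_n$ is the azimuth of $\bn$, then $f_\eps\ge\frac12\sin^2(\theta-\theta_n)$. Hence $f_\eps^{-1/4}$ is integrable over $\theta$, uniformly in $\bn$, and Equation~(\ref{EREM}) is integrable over the region $r\ge1$. Multiplying by $g_s\le1/(2\pi s^2)$ and adding the probability of $r<1$ proves Equation~(\ref{EEXP}).

\section{Quantum-Theoretical Value of the Test Quantity}\label{APPL}

We apply Equation~(\ref{GLOBAL}) with $\bn=0$ to the functions $w_j$ of Section~\ref{LIMIT}. Since $\mu_j$ has degree at most two in $\br$,
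\begin{equation}
M_k\le Cs^{-4}(1+R)^{2-k}(1+R/s)^{-3}\;,\qquad k=0,1\;.
\end{equation}
The right-hand side of Equation~(\ref{GLOBAL}) is then $O(s^{-3})$. We may therefore compute the limit of $s^2I_{\mathrm Q}$ from
\begin{equation}
X^{\mathrm Q}_\eps=1+\frac{2\dper^2+\eps T\dpar\dper^2}{8r^2}\;.
\end{equation}

The first term contributes $\frac12\sum_\eps\int s^2h(\br,\bp,\bV_\eps)\,\overline w\,d\br\,d\bp$. Along the locked motion, $\be_\parallel(t)\times\br(t)=0$, so that
\begin{equation}
(\bV_\eps-\bp)\times\left(\br+\frac{T\bp}{2}\right)=-\eps\int_0^T\be_\parallel(t)\times\left(\br+\frac{T\bp}{2}-\br(t)\right)dt\;.
\end{equation}
This is bounded by $C(1+|\bp|)$. As $r\to\infty$ at fixed $\theta$ and $\bp$, the integrand tends to $(T/2-t)\,\be_\parallel\times\bp$, whose integral is zero. After rescaling $\br$ by $s$, dominated convergence shows that the first term does not contribute to the limit.

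In the second term, we replace the locked motion by a translation. By Equation~(\ref{LOCK}), this changes $I_{\mathrm Q}$ by $O(s^{-5/2})$. Integration by parts moves the derivatives from $w_j$ to $\phi_j$, and the contribution to $s^2I_{\mathrm Q}$ becomes
\begin{equation}
\frac1{16}\sum_\eps\int\overline w\left[(2-\eps T\dpar)\,\dper^2\,\frac{s^2h}{r^2}\right]_{\bv=\bp-\eps T\be_\parallel}d\br\,d\bp\;,
\end{equation}
where the derivatives now act on $\bv$ and the integral is over $r\ge1$. As $r\to\infty$,
\begin{equation}
\frac{s^2h}{r^2}\to(v_\perp-p_\perp)^2\left(|\bv-\bp|^2-\kappa\right)^2e^{-v^2}\;,
\end{equation}
together with its $\bv$-derivatives. At the points of evaluation these are bounded by a polynomial in $\bp$, so dominated convergence applies again. On the line $v_\perp=p_\perp$, the operator $\dper^2$ replaces the first factor by $2$, and $-\eps\dpar$ acts as $d/dT$. Therefore
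\begin{equation}
\lim_{s\to\infty}s^2I_{\mathrm Q}=\frac14\left(2+T\frac{d}{dT}\right)\left[(T^2-\kappa)^2N(T)\right]\;,
\end{equation}
with $\kappa$ held fixed in the differentiation. This is Equation~(\ref{IQ}).

\end{document}
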